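\documentclass[centertags,oneside,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Cotan}{\operatorname{Cotan}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Zb}{\overline Z}
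\newcommand{\e}{\mathbf{e}}

\title[Negative Lyapunov exponent: a short proof]{Negative Lyapunov exponent for singular holomorphic foliations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of V.-A. Nguy\^en on Brody hyperbolic foliations of surfaces with hyperbolic singularities. The first expresses the Lyapunov exponent and the Poincar\'e mass of a directed positive $\ddc$-closed current as intersection numbers. The second says that the exponent is negative when no positive closed current is directed by the foliation.

We use one explicit plurisubharmonic function, Jensen's formula and Gauduchon metrics. The integrability theorem for the holonomy cocycle, on which the earlier proofs rest, is not needed. The surface may be any compact K\"ahler surface.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020:} Primary: 37F75, 37A30; Secondary: 32U40, 58J65.

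\section{Introduction}\label{S:intro}

Consider a holomorphic foliation by curves $\Fc$, with finite singular set $E$, on a compact connected K\"ahler surface $X$. Its tangent, cotangent and normal bundles $\Tan(\Fc)$, $\Cotan(\Fc)$, $\Nor(\Fc)$ are line bundles on $X$. A point of $E$ is {\it hyperbolic} if, in suitable coordinates centered at it, $\Fc$ is generated by
\begin{equation}\label{e:Z}
Z=z\frac{\partial}{\partial z}+\lambda w\frac{\partial}{\partial w},\qquad \lambda\in\C\setminus\R.
\end{equation}
Fix any Hermitian metric $g_X$ on $X$. The foliation is {\it Brody hyperbolic} if its leaves are uniformized by the disc and their Poincar\'e metric $g_P$ dominates a fixed positive multiple of $g_X$.

A positive $(1,1)$-current $T$ is {\it directed by} $\Fc$ if $T\wedge\alpha=0$ whenever $\alpha$ is a local holomorphic $1$-form defining $\Fc$. Suppose that $T$ is also $\ddc$-closed. For a line bundle $L$, the number $c_1(L)\smile\{T\}$ is the value of $T$ on the curvature form of any smooth metric on $L$. Put $\mu:=T\wedge g_P$ on $X\setminus E$ and $\mu(E):=0$. The total mass $\|\mu\|$ is the {\it Poincar\'e mass} of $T$.

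For a leafwise path $\gamma$, let $\mathcal H(\gamma,\tau)$ be the $g_X$-norm of the derivative of the holonomy along $\gamma|_{[0,\tau]}$, taken between transversals orthogonal to the leaf. Let $W_x$ be the law of the leafwise Brownian motion issued from $x$. The {\it Lyapunov exponent} of $T$ is
\begin{equation}\label{e:chi}
\chi(T):=\int_X\Big(\int\log\mathcal H(\gamma,1)\,dW_x(\gamma)\Big)d\mu(x).
\end{equation}

The two theorems below are due to Nguy\^en \cite[Theorems A and B]{Ng23}, who assumes that $X$ is projective and, in the first one, that $T$ is extremal.

\begin{theorem}[Theorem A]\label{T:A}
Let $\Fc$ be a Brody hyperbolic foliation with only hyperbolic singularities on a compact K\"ahler surface $X$. Let $T$ be a directed positive $\ddc$-closed current with no mass on invariant analytic curves. Then $\mu$ is finite. The inner integral in \eqref{e:chi} converges absolutely for every $x\in X\setminus E$ and is a $\mu$-integrable function of $x$. Moreover,
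\begin{subequations}
\begin{align}
\chi(T)&=-c_1(\Nor(\Fc))\smile\{T\},\label{e:exponent}\\
\|\mu\|&=c_1(\Cotan(\Fc))\smile\{T\}.\label{e:mass}
\end{align}
\end{subequations}
\end{theorem}

To speak of the exponent of the foliation itself, one needs the following theorem of Dinh, Nguy\^en and Sibony.

\begin{theorem}[{\cite[Theorem 1.1]{DNS22}}]\label{T:DNS}
Suppose that a foliation on a compact K\"ahler surface has only hyperbolic singularities and directs no nonzero positive closed current. Then it directs exactly one nonzero positive $\ddc$-closed current, up to a positive factor.
\end{theorem}

Such a foliation has no invariant curve. It is also Brody hyperbolic: otherwise Brody's lemma gives an entire curve tangent to it, and Ahlfors' construction gives a directed positive closed current (see \cite{FS08}). So Theorem A applies, and $\chi(\Fc)$ is defined as $\chi(T)$ for the current $T$ with $\|\mu\|=1$.

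\begin{theorem}[Theorem B]\label{T:B}
Under the hypotheses of Theorem \ref{T:DNS}, we have $\chi(\Fc)<0$.
\end{theorem}

The application to the projective plane given in \cite{Ng23} follows.

\begin{corollary}\label{C:P2}
A foliation of degree $d>1$ on $\P^2$ with only hyperbolic singularities and no invariant algebraic curve satisfies $\chi(\Fc)=-\frac{d+2}{d-1}$.
\end{corollary}

We now compare our proof with earlier ones. In the absence of singularities, these results go back to Candel \cite{Ca03}, Deroin \cite{De05} and Deroin--Kleptsyn \cite{DK07}. With singularities, the proof of Theorem A in \cite{Ng23} starts from the estimate
\begin{equation}\label{e:hard}
\int_X|\log\dist(x,E)|\,d\mu(x)<\infty,
\end{equation}
which is the core of the long paper \cite{Ng18b} and is proved there for projective surfaces. Deroin, Dupont and Kleptsyn \cite{DDK25} obtain the two formulas by lighter computations, for foliations without directed closed currents and with a smooth metric on $\Nor(\Fc)$. They also rely on \eqref{e:hard}. The shortest proof we know of the inequality $c_1(\Nor(\Fc))\smile\{T\}>0$ is due to the same authors \cite[Theorem 3.1]{DDK22}. Like \cite{DK07,Ng23}, it argues by contradiction from the Hahn--Banach theorem and uses unique ergodicity.

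Our proof has three ingredients.
\begin{itemize}
\item We replace \eqref{e:hard} by a weaker local estimate (Lemma \ref{L:key}). It comes from testing $T$ on a function built from $st/(s+t)$, where $s=-\log|z|$ and $t=-\log|w|$.
\item Jensen's formula then gives both identities of Theorem A (Lemma \ref{L:Jensen}). We need no heat diffusion on $X$, no ergodic theorem and no regularization of the Poincar\'e metric.
\item For Theorem B we construct the current directly, as a limit of Gauduchon metrics. The singular points need no separate analysis. Theorem \ref{T:DNS} serves only to identify the limit with the current defining $\chi(\Fc)$.
\end{itemize}
The test function and this use of Gauduchon metrics appear to be new. Borrowed ideas are credited where they occur.

Sections \ref{S:background} and \ref{S:prelim} contain the background and three lemmas. Formulas \eqref{e:exponent} and \eqref{e:mass} are proved in Sections \ref{S:exponent} and \ref{S:mass}, and Theorem B in Section \ref{S:negative}.

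\smallskip\noindent{\bf Notation.} We write $\D$ for the unit disc, $\omega$ for a K\"ahler form on $X$, and $\ddc=\frac i\pi\partial\dbar$. A metric on a line bundle has curvature form $-\ddc\log|\e|$, where $\e$ is a local holomorphic frame. The symbols $\lesssim$, $\gtrsim$, $\approx$ denote inequalities up to positive constant factors.

\section{Background}\label{S:background}

In Sections \ref{S:background}--\ref{S:mass}, $\Fc$ and $T$ are as in Theorem A.

\subsection{Poincar\'e metric and Brownian motion}
We use the Poincar\'e metric of curvature $-1$, with norm $|\cdot|_P$, distance $\dist_P$ and Laplace--Beltrami operator $\Delta_P$. Brownian motion has generator $\Delta_P$. As a $(1,1)$-form, $g_P$ is the area form divided by $2\pi$. Thus on $\D$,
\begin{equation}\label{e:norm}
\ddc v=(\Delta_Pv)\,g_P,\qquad g_P=\ddc A(|\xi|),\qquad\text{where } A(r):=-\log(1-r^2).
\end{equation}
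These are the relations under which the formulas of \cite{Ng23} are derived. Other conventions multiply $\|\mu\|$ and $\chi(T)$ by universal positive constants.

For $x\in X\setminus E$, let $\phi_x:\D\to L_x$ be a universal covering of the leaf through $x$, with $\phi_x(0)=x$. It is unique up to rotation. Both $g_P$ and $\phi_x$ depend measurably on $x$ (see \cite{DNS12}).

The measure $W_x$ is the image under $\phi_x$ of the Wiener measure of $\D$ at $0$. Let $p$ be the law of the position at time $1$ of the Brownian motion of $\D$ issued from $0$. It is rotation invariant, and for all $c>0$,
\begin{equation}\label{e:p}
\int_\D e^{c\dist_P(0,\xi)}dp(\xi)<\infty,\qquad \int_\D A(|\xi|)\,dp(\xi)=1.
\end{equation}
The first property is the Gaussian decay of the hyperbolic heat kernel \cite{Chavel}. The second follows from It\^o's formula, since $A(|\xi|)$ vanishes at $0$, has bounded gradient and has Laplacian $1$.

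\subsection{Directed currents}
We use three standard facts.
\begin{enumerate}
\item[(D1)] In a regular flow box with plaques $V_y$, one has $T=\int h_y[V_y]\,d\nu(y)$, where $\nu$ is a positive measure and $h_y$ is a positive harmonic function on $V_y$ \cite[Proposition 2.3]{DNS12}. In particular, the product of $T$ with a $(1,1)$-form depends only on the restriction of the form to the leaves.
\item[(D2)] A positive $\ddc$-closed $(1,1)$-current on a surface has no mass on points \cite{Sk82}.
\item[(D3)] If $T$ has mass on a leaf, the closure of this leaf is an analytic curve \cite[Theorem 2.6(a)]{DNS22}. Hence our $T$ has no mass on any leaf.
\end{enumerate}

\subsection{Local model}
Around each $a\in E$, choose coordinates as in \eqref{e:Z} on a neighborhood of $\overline\D{}^2$, these neighborhoods being disjoint. On $\D^2\setminus\{0\}$ put
$$s:=-\log|z|,\qquad t:=-\log|w|,\qquad \rho:=\min(s,t),\qquad \ell:=s+t.$$
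Let $\U_a:=\{|z|,|w|<e^{-1}\}$. We keep this definition of $\rho$ on the sets $\U_a$ and set $\rho:=1$ elsewhere. Then $\rho$ is continuous on $X\setminus E$ and tends to infinity at $E$.

The flow of $Z$ is $(ze^\zeta,we^{\lambda\zeta})$. Let $\beta$ be the leafwise form $\frac i\pi d\zeta\wedge d\bar\zeta$. Along the leaves, where the functions involved are finite,
$$\ddc v=(Z\Zb v)\,\beta,\qquad Zs=-\tfrac12,\qquad Zt=-\tfrac\lambda2 .$$
By (D2) and (D3), $T$ has no mass on $\{zw=0\}$.

\subsection{Holonomy cocycle}\label{SS:hol}
The foliation is defined by a holomorphic $1$-form $\Phi$ with values in $\Nor(\Fc)$, whose zero set is $E$. Near $a\in E$ we have $\Phi=(z\,dw-\lambda w\,dz)\otimes\e$ for a frame $\e$. Fix a smooth metric $m$ on $\Nor(\Fc)$, with curvature form $\Theta$, and put
$$f:=\log|\Phi|,$$
the norm being taken with respect to $g_X$ and $m$. A vector $v$ orthogonal to a leaf has $g_X$-length $e^{-f}|\Phi(v)|_m$.

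Transporting a nonzero normal vector at $x$ by holonomy gives a nowhere vanishing holomorphic section $n_x$ of $\phi_x^*\Nor(\Fc)$. Scale it so that
$$k_x:=\log|n_x|_m-f\circ\phi_x$$
vanishes at $0$. For every path $\gamma$ in $\D$ issued from $0$, we then have
\begin{equation}\label{e:k}
\log\mathcal H(\phi_x\circ\gamma,1)=k_x(\gamma(1)),\qquad \ddc k_x=-\phi_x^*(\Theta+\ddc f).
\end{equation}

\section{Preliminary results}\label{S:prelim}

The first lemma is known \cite[Proposition 3.3]{DNS14}. We include a proof.

\begin{lemma}\label{L:Poincare}
We have $|Z|_P\approx\rho^{-1}$ on $\U_a\setminus\{a\}$, and $g_P\approx g_X$ on the leaves outside the sets $\U_a$. Consequently, there is $c>0$ such that
\begin{equation}\label{e:Lip}
|\log\rho(\phi_x(\xi))-\log\rho(x)|\le c\dist_P(0,\xi)\qquad\text{for } x\in X\setminus E,\ \xi\in\D.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\U_a\setminus\{a\}$. Its orbit under $Z$ stays in $\D^2$ for $|\zeta|<\rho(x)/(1+|\lambda|)$. The Schwarz lemma gives $|Z(x)|_P\lesssim\rho(x)^{-1}$.

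By Brody hyperbolicity, $\phi_x(r_0\D)\subset\D^2$ for some $r_0>0$ independent of $x$. Suppose that $\rho(x)=s(x)$; the other case is similar. The axis $\{z=0\}$ is invariant and does not contain $x$, so $\phi_x(r_0\D)$ avoids it. Hence $s\circ\phi_x$ is positive and harmonic on $r_0\D$, and Harnack's inequality gives $|ds|_P\lesssim\rho$ at $x$. As $Zs=-\frac12$, we get $|Z(x)|_P\gtrsim\rho(x)^{-1}$.

Outside the sets $\U_a$, apply Brody hyperbolicity and the Schwarz lemma on plaques. Finally, $Zs$ and $Zt$ are constant, so $|d\rho|_P\lesssim\rho$ almost everywhere on each leaf. This gives \eqref{e:Lip}.
\end{proof}

Here is the key estimate.

\begin{lemma}\label{L:key}
For every $a\in E$,
$$\int_{\U_a\setminus\{a\}}\big(\ell^{-1}+\rho^{-3/2}\big)\,\beta\wedge T<\infty.$$
In particular, $\int_X\rho^{1/2}d\mu<\infty$, and $\mu$ is finite.
\end{lemma}

\begin{proof}
On $(0,\infty)^2$, the function $b(s,t):=st/(s+t)$ is concave and increasing in each variable. So is $B:=b+\sqrt b$. We have $\frac12\min(s,t)\le b\le\min(s,t)$, and the first partial derivatives of $b$ are at most $1$. Regard $b$ and $B$ as functions on $\D^2\setminus\{zw=0\}$. Direct computation gives
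$$-Z\Zb b=\frac{|t-\lambda s|^2}{2\ell^3},\qquad Zb=-\frac{t^2+\lambda s^2}{2\ell^2}.$$
Since $\lambda\notin\R$, we have $|t-\lambda s|\gtrsim\ell$ and $|t^2+\lambda s^2|\gtrsim\ell^2$. Therefore
\begin{equation}\label{e:lower}
-Z\Zb B\ \ge\ -Z\Zb b+\tfrac14b^{-3/2}|Zb|^2\ \gtrsim\ \ell^{-1}+\rho^{-3/2}.
\end{equation}

Take a smooth function $\theta\ge0$ with compact support in $\D^2$ and equal to $1$ on $\U_a$. For small $\delta>0$ put
$$s_\delta:=-\tfrac12\log(|z|^2+\delta),\qquad t_\delta:=-\tfrac12\log(|w|^2+\delta),\qquad u_\delta:=-B(s_\delta,t_\delta).$$
Near the support of $\theta$, the function $u_\delta$ is smooth. It is plurisubharmonic there, being a convex increasing function of the plurisubharmonic functions $-s_\delta$ and $-t_\delta$.

The support of $d\theta$ is a compact subset of $\D^2\setminus\U_a$. On it, $\min(s_\delta,t_\delta)\approx1$, $|Zs_\delta|\le\frac12$ and $|Zt_\delta|\le\frac{|\lambda|}2$. So $u_\delta$ and $Zu_\delta$ are bounded on this set, uniformly in $\delta$. From $\langle T,\ddc(\theta u_\delta)\rangle=0$ we deduce that
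$$\int\theta\,\ddc u_\delta\wedge T=-\int\big(2\operatorname{Re}(Z\theta\,\Zb u_\delta)+u_\delta Z\Zb\theta\big)\,\beta\wedge T$$
is bounded independently of $\delta$.

Off $\{zw=0\}$, which carries no mass, $\ddc u_\delta\to-\ddc B$ as $\delta\to0$. Fatou's lemma and \eqref{e:lower} give the first assertion. The second follows because $g_P\approx\rho^{-2}\beta$ on $\U_a\setminus\{a\}$.
\end{proof}

With $\rho^{-1}$ in place of $\ell^{-1}$, this lemma would be \eqref{e:hard}. The weight $\ell^{-1}$ is much smaller near the separatrices. It will suffice because we shall cut off along the level sets of $\ell$.

For $0<r<1$, let $M_rv$ be the mean of a function $v$ on the circle $|\xi|=r$, and let $\sigma_r:=\log^+(r/|\xi|)\,g_P$. Jensen's formula reads
\begin{equation}\label{e:Jensen}
M_rv-v(0)=\int_\D\Delta_Pv\,d\sigma_r\qquad\text{for } v\in\Cc^2(\D).
\end{equation}
Taking $v=A(|\xi|)$ shows that $\sigma_r$ has mass $A(r)$. Part (1) of the next lemma is a form of the invariance of $\mu$ under radial averages, used in \cite[Section 7]{DNS12}.

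\begin{lemma}\label{L:Jensen}
Let $0<r<1$.
\begin{enumerate}
\item If $F$ is a Borel function, nonnegative or $\mu$-integrable, then $\int M_r(F\circ\phi_x)\,d\mu(x)=\int F\,d\mu$.
\item Let $\kappa\in L^1(\mu)$. For each $x\in X\setminus E$, let $v_x\in\Cc^2(\D)$ satisfy $\Delta_Pv_x=\kappa\circ\phi_x$. Then the function $x\mapsto M_rv_x-v_x(0)$ has $L^1(\mu)$-norm at most $A(r)\|\kappa\|_{L^1(\mu)}$, and its integral is $A(r)\int\kappa\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides are integrals of $F$ against finite measures on $X\setminus E$. So we may assume that $F$ is smooth with compact support in $X\setminus E$. Put $G(x):=\int F\circ\phi_x\,d\sigma_r$. By \eqref{e:Lip}, $G$ also has compact support in $X\setminus E$.

On the covering disc of a leaf, $G$ is the hyperbolic convolution of $F$ with the radial kernel $\sigma_r$. Such a convolution commutes with $\Delta_P$. Hence $G$ is smooth along the leaves, $G$ and $|dG|_P$ are bounded, and by \eqref{e:Jensen},
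$$\Delta_PG(x)=M_r(F\circ\phi_x)-F(x).$$
Write $G=\sum\theta_jG$, using a finite partition of unity subordinate to regular flow boxes. By (D1) and Stokes' theorem on each plaque,
$$\int\Delta_P(\theta_jG)\,d\mu=\int\Big(\int_{V_y}h_y\,\ddc(\theta_jG)\Big)d\nu(y)=0.$$
Summing over $j$ proves (1).

(2) By \eqref{e:Jensen}, $M_rv_x-v_x(0)=\int\kappa\circ\phi_x\,d\sigma_r$. The measure $\sigma_r$ is rotation invariant and has mass $A(r)$. Apply (1) to $|\kappa|$ and to $\kappa$, and use Fubini's theorem.
\end{proof}

\section{Cohomological formula for the Lyapunov exponent}\label{S:exponent}

Near $a\in E$, the smooth function $q:=|\Phi|^2$ is comparable to $|z|^2+|w|^2$. Its first derivatives and the coefficients of $Z$ are $O(\sqrt q)$, so $Zq=O(q)$. Since $f=\frac12\log q$, we get
\begin{equation}\label{e:f}
|f|\lesssim\rho,\qquad |Zf|\lesssim1\qquad\text{on } \U_a\setminus\{a\}.
\end{equation}
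Moreover, $\ddc f\ge-C\omega$ on $X\setminus E$ for some constant $C$. This holds for the logarithm of the norm of any holomorphic section of a Hermitian vector bundle on $X$.

The next statement plays the role of the vanishing of the Lelong numbers of $T$, proved by other means in \cite{Ng18a}.

\begin{proposition}\label{P:Stokes}
The measure $\ddc f\wedge T$ on $X\setminus E$ has finite total variation, and its integral is zero.
\end{proposition}

\begin{proof}
Let $f_a$ be the product of $f$ with a smooth function compactly supported in $\U_a$ and equal to $1$ near $a$. The function $f-\sum_af_a$ is smooth on $X$, and $T$ is $\ddc$-closed. So it suffices to prove the statement for $f_a$. This function still satisfies \eqref{e:f} and $\ddc f_a\ge-C\omega$, with a larger $C$.

Fix a smooth nonincreasing function $\vartheta$ on $\R$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R>1$ put $\vartheta_R:=\vartheta(\ell/R)$. It vanishes near $\{zw=0\}$, so $\vartheta_Rf_a$ is smooth on $X$ and $\langle T,\ddc(\vartheta_Rf_a)\rangle=0$. As $Z\ell$ is constant and $\rho\le\ell$, \eqref{e:f} gives
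$$\big|Z\Zb(\vartheta_Rf_a)-\vartheta_RZ\Zb f_a\big|\lesssim\Big(\frac1R+\frac\rho{R^2}\Big)\mathbf 1_{\{R\le\ell\le2R\}}\lesssim\ell^{-1}\,\mathbf 1_{\{\ell\ge R\}}.$$
By Lemma \ref{L:key} and dominated convergence,
$$\int\vartheta_R\,\ddc f_a\wedge T\longrightarrow0\qquad\text{as } R\to\infty.$$
Off $\{zw=0\}$, the functions $\vartheta_R$ increase to $1$. We conclude by monotone convergence for the positive measure $(\ddc f_a+C\omega)\wedge T$ on $\U_a\setminus\{a\}$.
\end{proof}

\begin{proof}[Proof of the first identity of Theorem A]
We first check that the inner integral in \eqref{e:chi} converges. The flow of $Z$ multiplies $z\,dw-\lambda w\,dz$ by $e^{(1+\lambda)\zeta}$. So along an orbit in $\U_a$, the section $n_x$ is a constant multiple of $e^{(1+\lambda)\zeta}\e$. By \eqref{e:f} and Lemma \ref{L:Poincare}, it follows that $|dk_x|_P\lesssim\rho\circ\phi_x$ at points mapped into $\U_a$. The same bound holds at the other points, by compactness.

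By \eqref{e:Lip}, $k_x$ therefore grows at most exponentially in $\dist_P(0,\cdot)$. By \eqref{e:p}, it is $p$-integrable. Using \eqref{e:k} and the rotation invariance of $p$, we obtain
\begin{equation}\label{e:inner}
\int\log\mathcal H(\gamma,1)\,dW_x(\gamma)=\int_\D k_x\,dp=\int_\D M_{|\xi|}k_x\,dp(\xi).
\end{equation}

Define $\kappa$ by $\kappa g_P=-(\Theta+\ddc f)$ along the leaves. Then $\Delta_Pk_x=\kappa\circ\phi_x$ by \eqref{e:k}. By Proposition \ref{P:Stokes}, $\kappa\in L^1(\mu)$ and $\int\kappa\,d\mu=-\langle T,\Theta\rangle$. Now apply Lemma \ref{L:Jensen}(2) with $v_x=k_x$ and $r=|\xi|$, and integrate against $dp(\xi)$. By \eqref{e:p} and Fubini's theorem, the function \eqref{e:inner} is $\mu$-integrable and
$$\chi(T)=\Big(\int_\D A(|\xi|)\,dp(\xi)\Big)\int\kappa\,d\mu=-\langle T,\Theta\rangle=-c_1(\Nor(\Fc))\smile\{T\}.\qedhere$$
\end{proof}

\section{Cohomological formula for the Poincar\'e mass}\label{S:mass}

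As in \cite{Ng23,DDK25,Chen}, we compare the Poincar\'e metric with a smooth one. Chen \cite{Chen} also applies Jensen's formula to the resulting potential, in order to bound the growth of leaves.

\begin{proof}[Proof of the second identity of Theorem A]
Let $|\cdot|_0$ be a smooth metric on $\Tan(\Fc)$, with curvature form $\Theta_0$. Put $\psi:=\log(|\cdot|_0/|\cdot|_P)$ on $X\setminus E$. Since $Z$ is a frame of $\Tan(\Fc)$ near $\overline\U_a$, Lemma \ref{L:Poincare} gives $\psi=\log\rho+O(1)$. So $\psi\in L^1(\mu)$ by Lemma \ref{L:key}. By \eqref{e:norm},
$$(\Delta_P\psi)\,g_P=-\Theta_0-g_P\qquad\text{along the leaves}.$$
In particular $\Delta_P\psi\in L^1(\mu)$. Apply both parts of Lemma \ref{L:Jensen}, with $F=\psi$ and $v_x=\psi\circ\phi_x$:
$$0=\int\big(M_r(\psi\circ\phi_x)-\psi(x)\big)d\mu(x)=A(r)\int\Delta_P\psi\,d\mu=-A(r)\big(\langle T,\Theta_0\rangle+\|\mu\|\big).$$
As $-\Theta_0$ represents $c_1(\Cotan(\Fc))$, this is \eqref{e:mass}.
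\end{proof}

\begin{proof}[Proof of Corollary \ref{C:P2}]
By \cite{Br06}, such a foliation directs no nonzero positive closed current. We have $\Nor(\Fc)=\Oc(d+2)$ and $\Cotan(\Fc)=\Oc(d-1)$, see \cite{Br00}. Divide \eqref{e:exponent} by \eqref{e:mass}.
\end{proof}

\section{Negative Lyapunov exponent}\label{S:negative}

In the next two statements, the singularities of $\Fc$ are isolated but otherwise arbitrary. We keep the form $\Phi$ of Subsection \ref{SS:hol}.

Let $m$ be a smooth metric on $\Nor(\Fc)$, with curvature form $\Theta_m$. Write locally $\Phi=\alpha\otimes\e$ and $|\e|_m^2=e^{-\varphi}$. Then
$$S_m:=ie^{-\varphi}\alpha\wedge\bar\alpha$$
is a smooth semipositive form on all of $X$, and it is nonzero at each point of $X\setminus E$.

The following integration by parts is the one used in \cite{DK07,Ng23,DDK22}. We write it in the ambient form found in Demailly \cite{Dem02}, which needs no care at $E$.

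\begin{lemma}\label{L:Bochner}
We have $\int_X\Theta_m\wedge S_m\ge0$, and for every smooth $(1,0)$-form $\eta$,
$$\Big|\int_X\partial S_m\wedge\bar\eta\Big|^2\le2\pi\Big(\int_X\Theta_m\wedge S_m\Big)\Big(\int_XS_m\wedge i\eta\wedge\bar\eta\Big).$$
\end{lemma}

\begin{proof}
Put $\Psi:=\partial\alpha-\partial\varphi\wedge\alpha$. Then $\Psi\otimes\e$ is the Chern covariant derivative of $\Phi$, a global $(2,0)$-form with values in $\Nor(\Fc)$. Since $\alpha$ is holomorphic and $2\pi\Theta_m=i\partial\dbar\varphi$, differentiation gives
$$\partial S_m=ie^{-\varphi}\Psi\wedge\bar\alpha,\qquad i\partial\dbar S_m=e^{-\varphi}\Psi\wedge\overline\Psi-2\pi\Theta_m\wedge S_m.$$
By Stokes' theorem, $2\pi\int\Theta_m\wedge S_m=\int e^{-\varphi}\Psi\wedge\overline\Psi\ge0$. Now apply the Cauchy--Schwarz inequality to the $(2,0)$-forms $\Psi$ and $\alpha\wedge\eta$.
\end{proof}

Gauduchon's theorem \cite{Ga77} says that for every Hermitian form $\omega'$ on a compact complex surface, there is a smooth function $u>0$ with $\ddc(u\omega')=0$. We apply it to small perturbations of $S_m$. This is a version of the classical device of adding a small noise to a degenerate diffusion.

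\begin{proposition}\label{P:Gauduchon}
There is a nonzero directed positive $\ddc$-closed current $T$ such that $c_1(\Nor(\Fc))\smile\{T\}\ge0$, with equality only if $T$ is closed.
\end{proposition}

\begin{proof}
Fix $m$ and write $S:=S_m$, $\Theta:=\Theta_m$. For $\epsilon>0$, choose a smooth function $u=u_\epsilon>0$ such that
$$T_\epsilon:=u\,(S+\epsilon\omega)$$
satisfies $\ddc T_\epsilon=0$ and $\int T_\epsilon\wedge\omega=1$. Along a sequence $\epsilon\to0$, the forms $T_\epsilon$ converge to a positive $\ddc$-closed current $T$ of mass $1$.

On a compact set $K\subset X\setminus E$ we have $\omega^2\le C_KS\wedge\omega$, so $\int_K\epsilon u\,\omega^2\le C_K\epsilon$. Hence every cluster value of $\epsilon u\omega$ is a positive current supported on $E$ and dominated by $T$. It vanishes by (D2). Therefore $uS\to T$, and $T$ is directed.

The form $uS$ is $S_{m_\epsilon}$ for the metric $|\cdot|^2_{m_\epsilon}:=u|\cdot|^2_m$, whose curvature is $\Theta-\frac12\ddc\log u$. Using $\ddc T_\epsilon=0$ and then $d\omega=0$, we find
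$$-\int_X\ddc\log u\wedge uS=\epsilon\int_Xu\,\ddc\log u\wedge\omega=-\frac\epsilon\pi\int_X\frac{i\partial u\wedge\dbar u}{u}\wedge\omega\le0.$$
Thus $\int\Theta_{m_\epsilon}\wedge S_{m_\epsilon}\le\int\Theta\wedge uS$, and the right side tends to $\langle T,\Theta\rangle$. Apply Lemma \ref{L:Bochner} to $m_\epsilon$ and pass to the limit. We get $\langle T,\Theta\rangle\ge0$ and
$$|\langle\partial T,\bar\eta\rangle|^2\le2\pi\,\langle T,\Theta\rangle\,\langle T,i\eta\wedge\bar\eta\rangle$$
for every smooth $(1,0)$-form $\eta$. If $\langle T,\Theta\rangle=0$, then $\partial T=0$, and $dT=0$ because $T$ is real.
\end{proof}

\begin{proof}[End of the proof of Theorem B]
By hypothesis, the current $T$ of Proposition \ref{P:Gauduchon} is not closed. So $c_1(\Nor(\Fc))\smile\{T\}>0$. By Theorem \ref{T:DNS}, $T$ is a positive multiple of the current defining $\chi(\Fc)$. Formula \eqref{e:exponent} gives $\chi(\Fc)<0$.
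\end{proof}

\begin{remark}
The last remark of \cite{Ng23} asks whether Theorems A and B extend to compact K\"ahler surfaces. With $\chi(T)$ defined by \eqref{e:chi}, they do. For projective $X$ and extremal $T$ with $\|\mu\|=1$, Nguy\^en's earlier theorem \cite[Theorem 1.1]{Ng18b} shows in addition that $\tau^{-1}\log\mathcal H(\gamma,\tau)\to\chi(T)$ almost surely. We have neither used nor reproved this pathwise statement, and we do not claim it for nonprojective surfaces.
\end{remark}

\end{document}
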